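\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Sharp thresholds of quantum steering for Bell-like states in gravitational background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum steering near a black hole is usually studied with a witness, whose vanishing does not prove that steering is lost. In this paper, we study the actual steering thresholds of four types of fermionic Bell-like states in Schwarzschild spacetime. Our main result is a criterion for two-qubit states that local filters can bring to concurrence $1-O(g)$, with $g$ small. For an explicit quantity $Q$ and an absolute constant $K$, projective measurements show steering if $Q>1+K\sqrt g$, while a local-hidden-state model for all generalized measurements exists if $Q<1-K\sqrt g$. This fixes the steering boundary asymptotically in a region that the known exact criteria do not reach. For the states $\gamma|00\rangle\pm\sqrt{1-\gamma^2}|11\rangle$ it gives a cube-root law at low Hawking temperature: steering from Alice to Bob ends at $(1-\gamma^2)/\gamma^2\simeq q\,(16p/\pi^2)^{1/3}$, where $p$ and $q$ are the thermal occupations of their modes. We also show that projective steering of these states survives at every temperature exactly when $\gamma^2\le(\pi-2)/(\pi-1)$. The sudden death reported for maximally entangled states therefore does not occur.
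\end{abstract}

\maketitle

\section{Introduction}

Quantum steering goes back to the argument of Einstein, Podolsky and Rosen and to Schr\"odinger's reply \cite{EPR,Sch}. In its modern form, Alice steers Bob if the states that her measurements prepare for him have no local-hidden-state (LHS) model \cite{WJD,RMP}. Steering certifies entanglement when only one device is trusted, and it can hold in one direction alone \cite{Bowles14}. One violated inequality proves its presence. Proving its absence requires a model for every measurement.

In relativistic quantum information, the Unruh and Hawking effects act as noise on the modes that observers can access \cite{Alsing,LSW}. Li, Shang and Wu \cite{LSW} studied four types of Bell-like states of Dirac modes outside a Schwarzschild black hole. They reported sudden death of steering for maximally entangled states, persistence for some non-maximally entangled states, and transitions between two-way, one-way and no-way steering. Their quantifier is built from a sufficient condition, so its zeros leave the true transitions undetermined.

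Exact results on two-qubit steering cover only part of this problem. For projective measurements there is a general variational characterization, which is evaluated numerically \cite{NNG}. The boundary is explicit for Bell-diagonal states \cite{Jevtic,NV}. Generalized measurements (POVMs) do not move it for these states, nor for some biased ones \cite{ZChit,Renner,Unital,Waves}. Zhang and Chen \cite{ZC} gave an integral criterion that is exact for projective measurements whenever Bob can prepare the maximally mixed state for Alice. Entangled states with a product vector in their kernel are always two-way steerable \cite{SBpure,ZCboundary}. For all other two-qubit states, Song and Bae \cite{SB} proved that a sufficiently strong filter on Alice's side ends her steering. To our knowledge, no sharp formula was known for the strength at which this happens outside the region of Ref.~\cite{ZC}. The low-temperature transition near a black hole is of exactly this kind.

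In this paper, we obtain three results. (i) We find the asymptotically exact steering boundary for all two-qubit states whose normal form under local filtering is close to a Bell state. The error is uniform in the filters and in the type of noise, and the boundary is the same to leading order for projective measurements and POVMs. (ii) We deduce a cube-root law, with its exact constant, for the loss of steering at low Hawking temperature. It gives the sudden-death temperatures of weakly entangled states and proves one-way steering against all POVMs. (iii) We determine which Bell-like states remain steerable by projective measurements at every temperature. All four maximally entangled ones do. Results (i) and (ii) rest on a new inequality and a matching model. Result (iii) follows from the criteria of Refs.~\cite{ZC,SBpure,ZCboundary}, and only their evaluation for these states is new.

Section II states and proves the criterion. Section III recalls the action of the Hawking effect on Dirac modes. Section IV derives the thresholds of the Bell-like states, and Sec.~V concludes.

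\section{Criterion for bipartite steering}

Let $P(x)=(I+x\cdot\sigma)/2$, where $\sigma$ is the vector of Pauli matrices. A POVM $E=\{E_i\}$ of Alice leaves Bob with the operators $\rho_i=\Tr_A[(E_i\otimes I)\rho_{AB}]$. An LHS model for a class of measurements is a probability measure $\mu$ on the unit sphere, together with response probabilities, such that
\begin{equation}\label{lhs}
\rho_i=\int\Pr(i|E,\lambda)\,P(\lambda)\,d\mu(\lambda)
\end{equation}
for every $E$ in the class. Mixed hidden states may also be used, since they decompose into pure ones. An invertible filter on Bob's side does not affect the existence of a model \cite{Quintino}.

We consider entangled states in the normal form \cite{VDD}
\begin{equation}\label{normal}
\rho_{AB}\propto(F_A\otimes F_B)\,\chi\,(F_A\otimes F_B)^\dagger,\qquad
\chi=\frac14\Big(I\otimes I+\sum_{j=1}^3t_j\,\sigma_j^{\mathsf T}\otimes\sigma_j\Big),
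\end{equation}
with invertible $F_A,F_B$ and $0<t_j<1$. Every other entangled two-qubit state has a product vector in its kernel and is two-way steerable \cite{SB,SBpure,ZCboundary}. Put
\begin{equation}
D=\diag(t_1,t_2,t_3),\qquad G=I-D,\qquad g=\max_j(1-t_j).
\end{equation}
The concurrence of $\chi$ is $1-\frac12\Tr G$, which lies between $1-3g/2$ and $1-g$.

We may take $F_B=I$ and normalize $(F_A^\dagger F_A)^{\mathsf T}=I+a\cdot\sigma$, where $|a|<1$. It suffices to treat POVMs with effects of rank one, because all others are coarse-grainings of these. Write $(F_A^\dagger E_iF_A)^{\mathsf T}=w_i(I+n_i\cdot\sigma)$ with $w_i>0$ and $|n_i|=1$. Then
\begin{equation}\label{povm}
\rho_i=w_iP(Dn_i),\qquad\sum_iw_i=1,\qquad\sum_iw_in_i=a .
\end{equation}
For continuous outcomes the sums become integrals. The effect with direction $n$ is a projector when its trace is one, that is, when its weight is
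\begin{equation}\label{weight}
w(n)=\frac{1-|a|^2}{2(1-a\cdot n)} .
\end{equation}
Let $\av{\cdot}$ denote the uniform average over the unit sphere, and define
\begin{equation}\label{Q}
h(n)=n\cdot Gn,\qquad H=\av{1/h},\qquad Q=\frac{(1-|a|^2)\,H}{2(1-a\cdot Da)} .
\end{equation}

\begin{theorem}
There are absolute constants $K,g_0>0$ such that, for every state \eqref{normal} with $g\le g_0$:

(a) if $Q>1+K\sqrt g$, Alice can steer Bob by projective measurements;

(b) if $Q<1-K\sqrt g$, one LHS model reproduces all POVMs of Alice.
\end{theorem}

The idea is that the conditional state $P(Dn)$ lies at a depth of about $h(n)$ in the Bloch ball. Its hidden states are best spread over a spherical cap of measure $h(n)$. The number $Q$ compares the cost of all these caps with what Bob's reduced state can supply.

\emph{Geometric estimates.} Let $s=\sqrt g\le1/40$, $u=1-|a|$ and $e=a/|a|$, with $e$ an arbitrary unit vector if $a=0$. Put $d(n)=|n-e|$, $r(n)=\sqrt{h(n)}$, $r_0=r(e)$ and $h_0=r_0^2$. All constants implied by $O(\cdot)$ in this section are absolute. Since $r(n)=|G^{1/2}n|$,
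\begin{equation}\label{lip}
|r(n)-r(n')|\le s|n-n'|,\qquad r\le s,\qquad|Gn|\le s\,r(n),\qquad H\ge s^{-2}.
\end{equation}
A cap of chord radius $x\le2$ has measure $x^2/4$, so the integral of $1/d$ over $\{d\le x\}$ is $x/2$. We claim that
\begin{equation}\label{int}
r_0\av{\frac1{dh}}\le3sH,\qquad\av{\frac1{dr}}\le4sH .
\end{equation}
For the first bound, split the sphere at $d=r_0/(2s)$. In the inner part $h\ge h_0/4$, so it contributes at most $1/s\le sH$. The outer part contributes at most $2sH$. The second bound follows from $1/(dr)=r/(dh)\le r_0/(dh)+s/h$.

\emph{Proof of (a).} Caps of fixed size appear in loss-tolerant steering inequalities \cite{Bennet}. Here both their size and their weight vary over the sphere. With $x_+=\max\{x,0\}$, define
\begin{gather}
Z_n(\lambda)=n\cdot\lambda-1+2h(n)=2h(n)-\tfrac12|n-\lambda|^2,\\
Y(\lambda)=1-a\cdot\lambda=u+\tfrac12|a|\,d(\lambda)^2,\qquad
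y(n)=Y(n)\Big(1-\frac{2r(n)}{d(n)}\Big)_+^2 .
\end{gather}
If $Z_n(\lambda)>0$, then $|n-\lambda|<2r(n)$. The triangle inequality and Eq.~\eqref{lip} then give
\[
y(n)\le Y(\lambda),\qquad\frac{h(\lambda)}{(1+2s)^2}\le h(n)\le h':=\frac{h(\lambda)}{(1-2s)^2}.
\]
The average of $(2h'-|n-\lambda|^2/2)_+$ over $n$ is $h'^2$. Hence, for every $\lambda$,
\begin{equation}\label{bound}
\av{\frac{y(n)\,Z_n(\lambda)_+}{h(n)^2}}_n\le\Big(\frac{1+2s}{1-2s}\Big)^4Y(\lambda).
\end{equation}

Suppose that a model \eqref{lhs} exists for projective measurements. The expectation of $n\cdot\sigma-1+2h(n)$ in $w(n)P(Dn)$ is $w(n)h(n)$. Since responses lie in $[0,1]$,
\[
w(n)h(n)\le\int Z_n(\lambda)_+\,d\mu(\lambda).
\]
Multiply by $y(n)/h(n)^2$, average over $n$, and use Eq.~\eqref{bound} and $\int\lambda\,d\mu=Da$. This gives the steering inequality
\begin{equation}
\av{\frac{yw}{h}}\le\Big(\frac{1+2s}{1-2s}\Big)^4(1-a\cdot Da).
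\end{equation}
By Eqs.~\eqref{weight} and \eqref{int}, the left side is at least
\[
\frac{1-|a|^2}{2}\av{\frac{1-4r/d}{h}}\ge\frac{1-|a|^2}{2}\,H\,(1-16s).
\]
A model therefore requires $Q\le(1+2s)^4(1-2s)^{-4}(1-16s)^{-1}=1+O(s)$, which proves (a).

\emph{Proof of (b).} Following Song and Bae \cite{SB}, we keep a reserve of hidden states for the rare outcomes and let the frequent outcomes absorb what is left. The new step is to construct a reserve whose cost matches part (a).

Assume $Q<1-Ks$ with $K\ge1$. Equation \eqref{Q} can be written as $(1-|a|^2)(H-2Q)=2Q|a|^2h_0$, so $a\ne0$. Using $1-|a|^2\ge2u|a|^2$ and $H-2Q\ge(1-2s^2)H$, we find
\begin{equation}\label{u}
uH\le(Q+s)h_0\le h_0,\qquad u\le s^2h_0 .
\end{equation}
By Eq.~\eqref{povm}, every POVM obeys
\begin{equation}\label{moment}
\sum_iw_i\,d(n_i)^2=2u .
\end{equation}
Set $\ell=\sqrt{sh_0}$. Call the outcome $i$ \emph{far} if $d(n_i)>\ell$, and \emph{near} otherwise.

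We first treat the far outcomes. Let $C_n$ be the cap with center $Dn/|Dn|$ and measure $A_n=1-|Dn|$. The mean of $P(\lambda)$ over $C_n$ is exactly $P(Dn)$. From $n\cdot Dn=1-h$ and $|Dn|^2=1-2h+|Gn|^2$ we get $(1-s^2/2)h(n)\le A_n\le h(n)$. The cap thus has chord radius at most $2r(n)$, and its center is within $A_n+|Gn|\le2sr(n)$ of $n$. Every $\lambda\in C_n$ has $|\lambda-n|\le3r(n)$, and Eq.~\eqref{lip} gives
\begin{equation}\label{cap}
|\lambda-n|\le4r(\lambda),\qquad\frac1{A_n}\le\frac{1+7s}{h(\lambda)} .
\end{equation}
The reserve consists of the pure states $P(\lambda)$ with density
\begin{equation}
m(\lambda)=\frac{2(1+7s)u}{h(\lambda)\Delta(\lambda)^2},\qquad\Delta(\lambda)=\max\{\ell,\ d(\lambda)-4r(\lambda)\},
\end{equation}
relative to the uniform probability measure. It does not depend on the POVM. A far outcome is announced with probability
\begin{equation}\label{far}
\Pr(i|E,\lambda)=\frac{w_i}{A_{n_i}m(\lambda)}\quad\text{if }\lambda\in C_{n_i},
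\end{equation}
and with probability zero otherwise. If $i$ is far and $\lambda\in C_{n_i}$, then $d(n_i)\ge\Delta(\lambda)$. By Eq.~\eqref{moment}, such outcomes have total weight at most $2u/\Delta(\lambda)^2$. By Eq.~\eqref{cap}, the probabilities \eqref{far} therefore sum to at most one. They reproduce each far operator $w_iP(Dn_i)$ exactly.

Next we bound the cost $B=\av{mP}$ of the reserve. The region $d\le10r_0$ has measure at most $25h_0$, and there $h\ge h_0/2$ and $\Delta\ge\ell$. It contributes at most $50/(sh_0)=O(sH/h_0)$ to $\av{1/(h\Delta^2)}$, and hence $O(sH)$ to $\av{d^2/(h\Delta^2)}$. In the region $d>10r_0$ we have $4r\le4r_0+4sd\le d/2$, so
\[
\frac1{\Delta^2}\le\frac4{d^2}\le\frac1{r_0d},\qquad\frac{d^2}{\Delta^2}\le1+\frac{24r}{d}.
\]
With Eq.~\eqref{int}, the two regions together give
\begin{equation}
\av{\frac1{h\Delta^2}}=O\Big(\frac{sH}{h_0}\Big),\qquad\av{\frac{d^2}{h\Delta^2}}\le H\,[1+O(s)].
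\end{equation}
Choose the basis in which $P(e)=|0\rangle\langle0|$, so that $P(\lambda)_{11}=d(\lambda)^2/4$. Equation \eqref{u} and the positivity of $B$ yield
\begin{equation}
B_{00}=O(s),\qquad B_{11}\le\frac{h_0}2[Q+O(s)],\qquad|B_{01}|^2\le B_{00}B_{11}=O(sh_0).
\end{equation}
Bob's reduced state $P(Da)$ has the entry $P(Da)_{11}=(u+|a|h_0)/2\in[h_0/2,h_0]$, and $|P(Da)_{01}|\le|Ge|/2\le sr_0/2$. The remainder $R=P(Da)-B$ thus satisfies
\begin{equation}\label{R}
R_{00}\ge1-O(s),\qquad R_{11}\ge\frac{h_0}2[1-Q-O(s)],\qquad|R_{01}|^2=O(sh_0).
\end{equation}

Finally we treat the near outcomes. Their total weight is $W\ge1-2u/\ell^2\ge1-2s>0$. Put
\begin{equation}
\nu_i=\frac{w_i}W,\qquad\bar n=\sum_{\rm near}\nu_in_i,\qquad X_i=\frac W2\,\sigma\cdot D(n_i-\bar n),
\end{equation}
so that $\sum_{\rm near}\nu_iX_i=0$. We have $|n_i-\bar n|\le2\ell$ and $|e\cdot(n_i-\bar n)|\le\ell^2/2$. The diagonal entries of $X_i$ therefore have modulus at most $\ell^2/4+sr_0\ell\le sh_0$, and $|(X_i)_{01}|^2\le sh_0$. For small enough $g_0$, Eq.~\eqref{R} gives
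\[
(R\pm3X_i)_{00}\ge\tfrac12,\qquad(R\pm3X_i)_{11}\ge\tfrac12(K-c_1)sh_0,\qquad|(R\pm3X_i)_{01}|^2\le c_2sh_0,
\]
where $c_1$ and $c_2$ are absolute and do not depend on $K$. Choose $K>c_1+4c_2$. Then $R\pm3X_i>0$. Consequently $R>0$ and
\[
R^{-1/2}X_iR^{-1/2}=x_{i0}I+x_i\cdot\sigma,\qquad|x_{i0}|+|x_i|\le\tfrac13 .
\]

Corrections of this size can be absorbed by four hidden states, a device also used in Ref.~\cite{ZCcrit}. Let $v_1,\dots,v_4$ be the unit vectors of a regular tetrahedron. Add to the ensemble the unnormalized states $R_j=\frac12R^{1/2}P(v_j)R^{1/2}$, which sum to $R$ and do not depend on the POVM. On $R_j$, announce the near outcome $i$ with probability
\begin{equation}
\Pr(i|E,j)=\nu_i(1+x_{i0}+3x_i\cdot v_j).
\end{equation}
These numbers are nonnegative and sum to one. Since $\sum_jv_j=0$ and $\sum_jv_jv_j^{\mathsf T}=\frac43I$, they produce $\nu_i(R+X_i)$. Whenever a reserve state gives no far outcome, announce the near outcome $i$ with probability $\nu_i$. In total this outcome receives
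\[
\nu_i\Big(B-\sum_{j\ \rm far}\rho_j\Big)+\nu_i(R+X_i)=\nu_i\,[WP(D\bar n)+X_i]=w_iP(Dn_i).
\]
All outcomes are reproduced, which proves (b). \hfill$\square$

The boundary located by the theorem lies outside the region where the criterion of Ref.~\cite{ZC} is known to be exact. Indeed, Bob can prepare the maximally mixed state for Alice exactly when $|D^{-1}a|\le1$. For $Q\le2$ and small $g$, the argument for Eq.~\eqref{u} gives $u=O(gh_0)$, and then $|D^{-1}a|\ge(1-u)(1+h_0)>1$.

As an example, take the standard one-way steerable family $v|\psi\rangle\langle\psi|+(1-v)\Tr_B|\psi\rangle\langle\psi|\otimes I/2$, with $|\psi\rangle=\cos\theta|00\rangle+\sin\theta|11\rangle$. Here $D=vI$ and
\[
Q=\frac{\sin^22\theta}{2(1-v)(1-v\cos^22\theta)} .
\]
As $v\to1$, Alice's steering therefore ends at
\begin{equation}
\sin^22\theta=2(1-v)^2\,[1+O(\sqrt{1-v})]
\end{equation}
for both classes of measurements. The analytic model of Ref.~\cite{Bowles16} requires $\cos^22\theta\ge(2v-1)/[(2-v)v^3]$, which covers only $\sin^22\theta\lesssim2(1-v)^3$.

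\section{Dirac modes in Schwarzschild spacetime}

We use the single-mode description of Ref.~\cite{LSW}. A Schwarzschild black hole of mass $M$ has Hawking temperature $T=1/(8\pi M)$ in natural units. Continuing the Dirac modes through the horizon \cite{DR} expresses the Kruskal states of frequency $\omega$ as
\begin{equation}\label{kruskal}
|0\rangle_K=\sqrt{1-p_\omega}\,|0\rangle_{\rm out}|0\rangle_{\rm in}+\sqrt{p_\omega}\,|1\rangle_{\rm out}|1\rangle_{\rm in},\qquad
|1\rangle_K=|1\rangle_{\rm out}|0\rangle_{\rm in},
\end{equation}
where $p_\omega=1/(e^{\omega/T}+1)$. We write $p=p_{\omega_A}$ and $q=p_{\omega_B}$ for the modes of Alice and Bob. Both increase from $0$ to $1/2$ with $T$.

Tracing out the interior gives an amplitude-damping channel $\Lambda_p$, which takes $|0\rangle$ to $|1\rangle$ with probability $p$. These channels are defined for all $0\le p\le1$ and satisfy
\begin{equation}\label{semi}
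\Lambda_{p'}\circ\Lambda_p=\Lambda_{p+p'-pp'} .
\end{equation}
As in Ref.~\cite{LSW}, each exterior mode is treated as a qubit on which all measurements are allowed.

\section{Fermionic steering thresholds of Bell-like states in Schwarzschild spacetime}

For $0<\gamma<1$, the four initial states are
\begin{equation}
|\phi^\pm\rangle=\gamma|00\rangle\pm\sqrt{1-\gamma^2}\,|11\rangle,\qquad
|\Psi^\pm\rangle=\gamma|01\rangle\pm\sqrt{1-\gamma^2}\,|10\rangle .
\end{equation}
The exterior state obtained from $|\Psi^\pm\rangle$ has $|00\rangle$ in its kernel and a nonzero coherence between $|01\rangle$ and $|10\rangle$, so its partial transpose is not positive. An entangled two-qubit state with a product vector in its kernel is two-way steerable by projective measurements \cite{SBpure,ZCboundary}. These two types therefore never lose steering.

For $|\phi^\pm\rangle$, define
\begin{equation}
\xi=\frac{1-\gamma^2}{\gamma^2},\qquad k=\frac\xi q .
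\end{equation}
For any $z>0$, Bob's filter $\gamma^{-1}\diag\big(1/\sqrt{1-q},\,\pm\sqrt{z/q}\big)$ turns the exterior state into
\begin{equation}\label{rho}
\varrho_z=\begin{pmatrix}
1-p&0&0&\sqrt{k(1-p)z}\\
0&(1-p)z&0&0\\
0&0&p&0\\
\sqrt{k(1-p)z}&0&0&(k+p)z
\end{pmatrix}.
\end{equation}
Steering from Alice to Bob thus depends only on $p$ and $k$. The reverse direction follows by exchanging $p$ and $q$. By the partial-transpose criterion \cite{PH}, the state is entangled exactly when $k>p$.

By Eq.~\eqref{semi}, local channels can raise $p$ and lower $k$. Local channels preserve LHS models. This also holds for projective measurements, since a two-outcome qubit POVM is a post-processing of a projective one. There is therefore a nondecreasing threshold $\kappa(p)$ such that Alice steers Bob projectively for $k>\kappa(p)$ and does not for $k<\kappa(p)$. The threshold $\tilde\kappa(p)$ for POVMs is defined likewise, and $p\le\tilde\kappa(p)\le\kappa(p)$. Steering is decided by comparing $\xi$ with $q\kappa(p)$ or $q\tilde\kappa(p)$. These increase strictly with $T$, so steering never revives once it is lost.

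\emph{Low temperatures.} Put
\begin{equation}
\epsilon=\sqrt{p/k},\qquad t=\sqrt{1+\epsilon^2}-\epsilon,\qquad f=\frac{\sqrt{p(k+p)}}{1-p},
\end{equation}
so that $1-t^2=2\epsilon t$. Up to diagonal filters, the matrix \eqref{rho} is fixed by the ratios $\varrho_{11}\varrho_{44}/\varrho_{14}^2=1+\epsilon^2$ and $\varrho_{22}\varrho_{33}/\varrho_{14}^2=\epsilon^2$. The state $\chi$ with $D=\diag(t,t,t^2)$ has the same ratios. Alice's filter is fixed by $\varrho_{33}\varrho_{44}/(\varrho_{11}\varrho_{22})=f^2$, which gives $F_A^\dagger F_A\propto\diag(1,f)$. Hence
\[
a=\Big(0,0,\frac{1-f}{1+f}\Big),\qquad g=2\epsilon t,\qquad h(n)=(1-t)(1+tn_3^2),
\]
and Eq.~\eqref{Q} becomes
\begin{equation}\label{QH}
Q=\frac{\arctan\sqrt t}{(1-t)\sqrt t}\;\frac{f}{2f+\epsilon t(1-f)^2}.
\end{equation}

Let $k=c\,(16p/\pi^2)^{1/3}$ with $1/2\le c\le2$, and let $p\to0$. Then $k$, $\epsilon$ and $g$ are all of order $p^{1/3}$. Up to relative errors $O(p^{1/3})$, the two factors in Eq.~\eqref{QH} are $\pi/(4\epsilon)$ and $k$. Thus
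\[
Q=\frac{\pi k^{3/2}}{4\sqrt p}\,[1+O(p^{1/3})]=c^{3/2}\,[1+O(p^{1/3})].
\]
The theorem and the monotonicity in $k$ give the cube-root law
\begin{equation}\label{cube}
\boxed{\ \kappa(p),\ \tilde\kappa(p)=\Big(\frac{16p}{\pi^2}\Big)^{1/3}\big[1+O(p^{1/6})\big]\qquad(p\to0).\ }
\end{equation}

Now fix the frequencies and let $\gamma\to1$, so that $\xi\to0$. The transition temperature tends to zero, because the state is separable once $pq\ge\xi$. Inserting $p\simeq e^{-\omega_A/T}$ and $q\simeq e^{-\omega_B/T}$ into Eq.~\eqref{cube}, we obtain the sudden-death temperatures
\begin{equation}\label{Tc}
T_{A\to B}=\frac{\omega_B+\omega_A/3}{\ln[(4/\pi)^{2/3}/\xi]+o(1)},\qquad
T_{B\to A}=\frac{\omega_A+\omega_B/3}{\ln[(4/\pi)^{2/3}/\xi]+o(1)} .
\end{equation}
Both formulas hold for projective measurements and for POVMs. If $\omega_B>\omega_A$ and $\gamma$ is close to one, there is consequently a temperature interval in which Alice steers Bob projectively while Bob cannot steer Alice by any POVM. The ratio of its endpoints tends to $(\omega_A+3\omega_B)/(3\omega_A+\omega_B)$, which is always below three.

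For comparison, the quantifier $S^{A\to B}_{1,\pm}$ of Ref.~\cite{LSW} is positive exactly when
\begin{equation}\label{wit}
k>\frac{1+2p(1-p)}{\sqrt3(1-p)-p}.
\end{equation}
This bound tends to $1/\sqrt3$ as $p\to0$, whereas the true threshold tends to zero. To leading order, and in units of $1/\ln(1/\xi)$, the witness vanishes at $T=\omega_B$, steering ends at $T=\omega_B+\omega_A/3$, and entanglement ends at $T=\omega_B+\omega_A$. For equal frequencies these temperatures are in the ratio $3:4:6$. For the choice $\omega_B=5\omega_A$ of Ref.~\cite{LSW}, the one-way interval spans a factor of two, where the witness suggests five.

\emph{High temperatures.} For $p\le1/2$ and $k\ge1-2p$, the state lies in the region solved by Zhang and Chen \cite{ZC}, whose criterion extends the Bell-diagonal one \cite{Jevtic,NV}. We include a short derivation of the case we need.

When Alice measures $n\cdot\sigma^{\mathsf T}$ on $\varrho_z$, Bob's two conditional operators have the sum $(\tau I+\beta\sigma_3)/2$ and the difference $(\alpha n_3I+Ln\cdot\sigma)/2$. Here $L=\diag(l,l,l_3)$ and
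\begin{gather*}
\tau=1+(k+1)z,\qquad\beta=1-(k+1)z,\qquad l=2\sqrt{k(1-p)z},\\
l_3=1-2p+(k-1+2p)z,\qquad\alpha=1-2p-(k-1+2p)z .
\end{gather*}
Define
\begin{equation}
N(z)=2\av{|Ln|}=2\int_0^1\sqrt{l^2(1-x^2)+l_3^2x^2}\,dx .
\end{equation}
For $p\le1/2$ and $k\ge1-2p$, Alice steers Bob projectively if and only if
\begin{equation}\label{exact}
N(z)>\tau(z)\quad\text{for some }z>0 .
\end{equation}

To see that Eq.~\eqref{exact} is sufficient, note that a model of total weight $\tau$ satisfies $\int|v\cdot\lambda|\,d\mu\ge\max_nv\cdot Ln=|Lv|$ for every unit vector $v$. Averaging over $v$ gives $\tau\ge N$.

For the converse, draw a unit vector $x$ uniformly, send Bob the unnormalized state
\[
\Omega(x)=2(|Lx|+\alpha x_3)\,P(Lx/|Lx|),
\]
and announce the sign of $n\cdot x$. The weights are nonnegative because $|\alpha|\le l_3$. The part of $\Omega$ that is odd in $x$ is $\alpha x_3I+Lx\cdot\sigma$. Since $\av{x\,\mathrm{sgn}(n\cdot x)}=n/2$, the difference of the conditional operators is reproduced. The operation $1-2z\,d/dz$ sends $\tau$, $l_3$ and $l$ to $\beta$, $\alpha$ and $0$. As $N$ is homogeneous of degree one in $(l,l_3)$, the even part gives
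\[
\av{\Omega}=\tfrac12\big[NI+(N-2zN')\sigma_3\big].
\]
At a stationary point of $N/\tau$, this equals $N/\tau$ times Bob's reduced operator. If $N\le\tau$ there, we add the missing multiple of that operator with a random answer, and the model is complete.

It remains to show that a stationary point exists. The ratio $N/\tau$ extends continuously to $0\le z\le\infty$. As $z\to0$,
\[
\frac{N-l_3}{l^2}=2\int_0^1\frac{(1-x^2)\,dx}{\sqrt{l^2(1-x^2)+l_3^2x^2}+l_3x}\longrightarrow\infty ,
\]
so the ratio has infinite positive slope at $z=0$. The same argument applies in the variable $1/z$. The maximum is therefore attained in the interior, and Eq.~\eqref{exact} follows.

Two thresholds can be evaluated in closed form. We use
\[
2\int_0^1\sqrt{2-x^2}\,dx=1+\frac\pi2,\qquad2\int_0^1\frac{dx}{\sqrt{2-x^2}}=\frac\pi2 .
\]
For $p=1/2$ and $z=1/k$ we find $N=1+\pi/2$, $N'=\pi k/2$, $\tau=2+1/k$ and $\tau'=k+1$. Both $N=\tau$ and $N'=\tau'$ hold at $k=2/(\pi-2)$, and $N>\tau$ for larger $k$. For $k=1-2p=2/\pi$ and $z=k/(k+1)$ we find $N=\tau=N'=\tau'=k+1$. Raising $k$ at fixed $p$ and fixed $(k+1)z$ increases $l$ and $l_3$, and so gives $N>\tau$. Hence
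\begin{equation}\label{ends}
\kappa\Big(\frac12\Big)=\frac2{\pi-2},\qquad\kappa\Big(\frac12-\frac1\pi\Big)=\frac2\pi .
\end{equation}
Between these points $\kappa(p)\ge2/\pi\ge1-2p$. Equation \eqref{exact} thus determines the projective threshold for all $T\ge\omega_A/\ln\frac{\pi+2}{\pi-2}$.

We conclude that $|\phi^\pm\rangle$ remains two-way steerable by projective measurements at every finite temperature if and only if
\begin{equation}\label{gamma}
\boxed{\ \gamma^2\le\frac{\pi-2}{\pi-1}\approx0.533 .\ }
\end{equation}
If Eq.~\eqref{gamma} holds, then $k>2\xi\ge\kappa(1/2)\ge\kappa(p)$, and the same applies in the reverse direction. If it fails, choose $k'$ with $\max\{1,2\xi\}<k'<2/(\pi-2)$. At $p=1/2$, lowering $k$ from $2/(\pi-2)$ to $k'$ at fixed $kz$ leaves $N$ unchanged and increases $\tau$, so $\max_zN/\tau<1$. By continuity on the compact range of $z$, this persists for $p$ near $1/2$. At large $T$ we also have $k<k'$, so projective steering is lost in both directions.

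The maximally entangled states satisfy Eq.~\eqref{gamma}. Even at infinite temperature, where $k=2$, the choice $z=1/2$ gives $N=1+\pi/2>5/2=\tau$. The sudden death found for them in Ref.~\cite{LSW} belongs to the witness \eqref{wit}, which stays positive at all temperatures only for $\gamma^2\le4/(7+3\sqrt3)\approx0.328$.

Non-maximally entangled states do have an advantage when Bob's mode suffers further damping of the same kind. For $\gamma^2\le1-2/\pi$ we have $k>\xi\ge\kappa(1/2)$ for every $q<1$, so Alice steers Bob at all temperatures. For $\gamma^2=1/2$ and $p=1/2$, her projective steering ends at $q=(\pi-2)/2$.

\section{Conclusions}

We have proved that $Q=1$ is the asymptotically exact steering boundary for two-qubit states whose filtering normal form approaches a Bell state. The proof pairs an inequality for projective measurements with a model for all POVMs, so generalized measurements give no advantage at leading order in this regime. In Schwarzschild spacetime, the criterion yields the cube-root law \eqref{cube}, the sudden-death temperatures \eqref{Tc}, and an interval of one-way steering. The states $|\Psi^\pm\rangle$ never lose steering, and $|\phi^\pm\rangle$ lose projective steering only when $\gamma^2>(\pi-2)/(\pi-1)$. None of the four maximally entangled states undergoes sudden death.

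Some questions remain. For $0<p<1/2-1/\pi$ we have the asymptotic form of the threshold but no closed expression. The constants $K$ and $g_0$ have not been optimized. The model behind Eqs.~\eqref{exact}--\eqref{gamma} covers projective measurements, and we have not shown that $\kappa$ and $\tilde\kappa$ agree exactly.

\end{document}
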